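\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}

\title[The Hurwitz existence problem in projective space]{The Hurwitz existence problem for rational curves in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct rational curves in $\PP^r$ with prescribed tangency profiles along any number of general hyperplanes. For $r\ge2$, and profiles whose parts have no common divisor, we show that such a curve exists through a general point if and only if a Riemann--Hurwitz inequality holds, and likewise for two general points. The same is true for arbitrary profiles in prime degree. The curves are glued from extremal pairs of polynomials.
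\end{abstract}

\maketitle

\section{Introduction}

The Hurwitz existence problem asks which ramification profiles can occur together for a branched cover of the sphere \cite{Hur}. For a partition $\lambda$ of $d$ with $\ell(\lambda)$ parts, let $v(\lambda)=d-\ell(\lambda)$. If a rational function of degree $d$ has profiles $\lambda_1,\dots,\lambda_n$ over $n$ points, the Riemann--Hurwitz formula gives $\sum_i v(\lambda_i)\le 2d-2$. This inequality is not sufficient. Many exceptions are caused by common divisors of the parts, as for $(2,2),(2,2),(3,1)$ \cite{EKS}. But there are also exceptions in which all partitions are \emph{primitive}, i.e.\ have greatest common divisor $1$, such as three copies of $(3,3,3,1)$ \cite{PP}.

Zieve has conjectured that all primitive exceptions come from Euclidean orbifolds (see \cite{Pet}). Liu, Sun, Xu, Ye, and Zhou have reduced this conjecture to three branch points \cite{LSXYZ}. The older conjecture that there are no exceptions in prime degree has recently been proved by Song, Wen, and Zhang \cite{SWZ}.

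Here we study the same problem for a target of higher dimension. We fix general hyperplanes $H_1,\dots,H_n$ in the complex projective space $\PP^r$, and ask for morphisms $f:\PP^1\to\PP^r$ of degree $d$ such that the multiplicities of $f^*H_i$ are the parts of $\lambda_i$. For $n\le r+1$ one can just write down the coordinates of $f$. The first non-trivial case $n=r+2$ is the analogue of three branch points. It asks for polynomials with prescribed root multiplicities that satisfy
\[ A_1+\cdots+A_n=0. \]
Necessary conditions for such curves are given by the inequalities of Voloch and Brownawell--Masser \cite{Vol,BM}, and by the obstructions to lifting tropical curves in tropical planes \cite{BK,BS}. Their existence is the kind of question that arises in Campana's theory of orbifold rational curves \cite{Cam}, where toric boundaries are treated in \cite{CLT}. Counting parameters does not answer it, since the equations have large families of useless solutions in which all $A_i$ share a factor.

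Our idea is to glue the curves from covers of the line that live on different scales of the source. As an example, consider the equation
\[ X^2+Y^3=Z^7+W^{41} \]
in pairwise coprime polynomials, with all four terms of degree $d$. The inequality of theorem \ref{thm-main} below shows that the resulting curves can cover $\PP^2$ only if $d\ge3444$. In this degree there are coprime polynomials $X,Y$ in a variable $w$ for which $X^2+Y^3$ has degree only $575$. There are also coprime polynomials $Z,W$ in a variable $z$ for which $Z^7+W^{41}$ vanishes to order $575$ at the origin. If we put $z=\varepsilon w$ for small $\varepsilon$ and rescale, both sides of the equation are thus close to the same monomial on the annulus between the two scales. We will see that this approximate solution deforms to an exact one.

To state our result, call a partition $\lambda$ of $d$ \emph{mild} if it is primitive or satisfies $2\ell(\lambda)-1\le d/\gcd(\lambda)$. Call a pair $\lambda,\mu$ \emph{good} if the greatest common divisor $g$ of all parts of $\lambda$ and $\mu$ is $1$ or satisfies $\ell(\lambda)+\ell(\mu)-1\le d/g$.

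\begin{theorem}\label{thm-main}
Let $r\ge2$ and $k\in\{1,2\}$, and let $\lambda_1,\dots,\lambda_n$ be partitions of $d\ge1$. Assume that
\begin{enumerate}
\item[(a)] all $\lambda_i$ are mild, or that
\item[(b)] $n=r+2$, and there are two disjoint good pairs among the $\lambda_i$.
\end{enumerate}
Then there is a rational curve of degree $d$ through $k$ general points of $\PP^r$ with profiles $\lambda_1,\dots,\lambda_n$ along $n$ general hyperplanes (see definition \ref{def-real}) if and only if
\begin{equation}\label{eq-RH}
\sum_{i=1}^n v(\lambda_i)\le(r+1)d+r-3-k(r-1).
\end{equation}
\end{theorem}

The right side of \eqref{eq-RH} is $(r+1)d-2$ for $k=1$, and $(r+1)(d-1)$ for $k=2$. For $r=1$ both numbers are the classical bound $2d-2$. So part (a) proves the analogue of Zieve's conjecture for rational curves in every dimension $r\ge2$ and every degree, and shows that the Euclidean exceptions disappear. As every partition of a prime is mild, it also solves the problem completely in prime degree. Our proof does not use \cite{SWZ}. Part (b) covers the example above. In terms of polynomials it has the following consequence, whose analogue for three terms is false.

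\begin{corollary}\label{cor-sum}
Let $n\ge4$, and let $\lambda_1,\dots,\lambda_n$ be partitions of $d$, at least two of which are primitive. Let $c_1,\dots,c_n$ be general complex numbers with sum zero. Then there are pairwise coprime polynomials $A_i$ of degree $d$ with root multiplicities $\lambda_i$, values $A_i(0)=c_i$, and $A_1+\cdots+A_n=0$ if and only if $\sum_i\ell(\lambda_i)\ge d+2$.
\end{corollary}

The proof of theorem \ref{thm-main} has two parts: a reduction to at most five lines in the plane, and a direct construction in that case. Its only input from the classical problem is a theorem of Boccara and Zannier. The gluing arguments are in the spirit of Viro's patchworking \cite{Vir}.

Section \ref{sec-prelim} collects the facts about partitions that we need and sets up the deformation theory of our curves, which also yields the necessity of \eqref{eq-RH}. Section \ref{sec-glue} contains the two reduction steps: subsection \ref{subsec-split} lowers the number of hyperplanes, and subsection \ref{subsec-hook} lowers the dimension. In section \ref{sec-plane} we treat plane curves (see theorem \ref{thm-plane}) and deduce theorem \ref{thm-main}. The cases that we leave open are described in remark \ref{rem-open}.

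\section{Preliminaries}\label{sec-prelim}

\subsection{Partitions and extremal pairs of polynomials}

\begin{notation}[Forms of a given type]\label{not-forms}
Let $S_d$ be the space of complex binary forms of degree $d$. We identify them with polynomials of degree at most $d$ in one variable $z$, and write $A[i]$ for the coefficient of $z^i$ in $A$. Thus $A[0]$ and $A[d]$ are the values of $A$ at $0$ and $\infty$. The same notation is used for vectors of forms.

A non-zero form $A$ has \emph{type} $\lambda$ if its zeros on $\PP^1$ have the parts of $\lambda$ as multiplicities. In this case we denote by $Z(A)$ the divisor of degree $v(\lambda)$ obtained by lowering all these multiplicities by one. The forms of type $\lambda$ make up a smooth locally closed subvariety $\Delta_\lambda\subset S_d$ of dimension $\ell(\lambda)+1$. Differentiating the factorization of $A$ shows that its tangent space at $A$ consists of the forms vanishing on $Z(A)$.

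For $1\le m\le d$, the partition $\eta_m=(m,1,\dots,1)$ of $d$ is called a \emph{hook}.
\end{notation}

\begin{remark}[Sources of good pairs]\label{rem-good}
Any two mild partitions $\lambda,\mu$ form a good pair. Indeed, if $g>1$ then $2\ell(\lambda)-1$ and $2\ell(\mu)-1$ are both at most $d/g$, and hence so is their average. A hook is primitive or equal to $(d)$. It is therefore mild, and it forms a good pair with every partition.
\end{remark}

\begin{theorem}[Extremal pairs \cite{Boc,Zan}, see also \cite{PZ}]\label{thm-BZ}
Let $\lambda,\mu$ be partitions of $d$, and let $g$ be the greatest common divisor of all their parts. If $\ell(\lambda)+\ell(\mu)-1\le d/g$, there are coprime monic polynomials of degree $d$ and of types $\lambda$ and $\mu$ whose difference has degree exactly $d+1-\ell(\lambda)-\ell(\mu)$.
\end{theorem}

The Riemann--Hurwitz formula for the quotient of these two polynomials shows that all zeros of their difference in $\CC$ are simple.

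Next we recall how two profiles of small total ramification can be combined. This operation goes back to \cite{EKS}, and is used for Zieve's conjecture in \cite{LSXYZ}. It does not preserve primitivity, which is the reason for introducing mild partitions.

\begin{definition}[Mergers]\label{def-merger}
A partition $\kappa=(\kappa_1,\dots,\kappa_c)$ of $d$ is a \emph{merger} of $\lambda$ and $\mu$ if there is a bipartite forest with black vertex degrees $\lambda$ and white vertex degrees $\mu$ whose components have $\kappa_1,\dots,\kappa_c$ edges. Then $c=\ell(\lambda)+\ell(\mu)-d$, i.e.\ $v(\kappa)=v(\lambda)+v(\mu)$.
\end{definition}

\begin{lemma}[Existence of mergers]\label{lem-merger}
If $v(\lambda)+v(\mu)<d$, then $\lambda$ and $\mu$ have a merger. If both are mild, they have a mild merger.
\end{lemma}

\begin{proof}
The assumption says that $c:=\ell(\lambda)+\ell(\mu)-d\ge1$, so one of the partitions has a part $1$. If the other one has only parts $1$, we take a union of stars. Otherwise we delete the part $1$, lower a part greater than $1$ of the other partition by one, use induction on $d$, and attach a leaf. This proves the first claim.

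Now let $\lambda$ and $\mu$ be mild. If $c=1$ the merger is $(d)$, so assume $c\ge2$. If both partitions have a part $1$, we use these parts for an isolated edge and apply the first claim to the rest. This gives a primitive merger.

So assume that $\mu$ has no part $1$. Note that $c\le\ell(\mu)$, and that $\lambda$ has at least $2\ell(\lambda)-d=d+2c-2\ell(\mu)$ parts equal to $1$. Any $c-1$ parts $a_1,\dots,a_{c-1}$ of $\mu$ have sum at most $d-2(\ell(\mu)-c+1)$, so we can make them the centers of $c-1$ stars. By the first claim the remaining parts form a tree. We obtain a merger $\kappa$ with
\[ \gcd(\kappa)=\gcd(d,a_1,\dots,a_{c-1}). \]
Choose $a_1$ to be the smallest part of $\mu$, and choose each further $a_i$ to lower this greatest common divisor as long as it exceeds $\gcd(\mu)$. If we reach $\gcd(\mu)$, then $\kappa$ is mild since $\ell(\kappa)\le\ell(\mu)$. Otherwise, each step has at least halved the divisor. Moreover $a_1<d/2$, since $\mu$ has at least two parts and, being mild without a part $1$, is not $(d/2,d/2)$. Hence $d/\gcd(\kappa)\ge3\cdot2^{c-2}\ge2c-1$, and $\kappa$ is mild again.
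\end{proof}

\subsection{Spaces of curves with prescribed tangencies}

From now on let $k\in\{1,2\}$, and let $\Lambda=(\lambda_1,\dots,\lambda_n)$ be a collection of partitions of $d\ge1$. We write $v(\Lambda)=\sum_i v(\lambda_i)$.

\begin{definition}[Realizability]\label{def-real}
We say that $\Lambda$ is \emph{$k$-realizable} in $\PP^r$ if, for general hyperplanes $H_1,\dots,H_n$ and $k$ general points, there is a morphism $f:\PP^1\to\PP^r$ of degree $d$ whose image contains the points, such that the divisors $f^*H_i$ are pairwise disjoint and have multiplicities $\lambda_i$. As for $r=1$, we do not require $f$ to be birational onto its image.
\end{definition}

We will construct our curves for very special hyperplanes. The following version of the usual theory of free rational curves \cite[section II.3]{Kol} allows us to pass to general ones.

\begin{construction}[Solutions and their bundles]\label{con-bundle}
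A \emph{solution of rank $N\ge2$} for $\Lambda$ consists of an $N$-dimensional vector space $V$, linear forms $u_1,\dots,u_n$ on $V$, and a vector $x\in V\otimes S_d$ without zeros on $\PP^1$, such that the forms $u_i(x)$ are pairwise coprime and of types $\lambda_i$. No general position of the $u_i$ is required. With $Z_i=Z(u_i(x))$, we define a vector bundle $E_x$ on $\PP^1$ by the exact sequence
\[ 0\to E_x\to V\otimes\calO(d)\xrightarrow{\;(u_i)\;}\bigoplus_i\calO_{Z_i}(d)\to0. \]
It has rank $N$ and degree $Nd-v(\Lambda)$, and its fibers away from the $Z_i$ are identified with $V$. By notation \ref{not-forms}, the space $H^0(E_x)$ is the Zariski tangent space at $x$ to the scheme of all solutions with the same linear forms.

The two homogeneous partial derivatives $\partial_0x,\partial_1x$ are sections of $E_x(-1)$. They are independent at a general point, since $x$ defines a non-constant morphism. So they give an inclusion of sheaves
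\begin{equation}\label{eq-partials}
\calO(1)^{\oplus2}\subset E_x.
\end{equation}
\end{construction}

\begin{definition}[Free solutions]\label{def-free}
A solution $x$ is \emph{$k$-free} if all line bundle summands of $E_x$ have degree at least $k-1$. For any $k$ distinct points outside the $Z_i$, this is equivalent to each of the following conditions:
\begin{enumerate}
\item[(F1)] the evaluation $H^0(E_x)\to V^k$ at these points is surjective;
\item[(F2)] the map $V\otimes S_d\to\bigoplus_iH^0(\calO_{Z_i}(d))\oplus V^k$ is surjective.
\end{enumerate}
Indeed, (F1) can be checked on each summand, and (F2) says that $H^1(E_x(-k))=0$.
\end{definition}

\begin{example}\label{ex-easy}
Every solution of rank $2$ is $2$-free by \eqref{eq-partials}. If $n\le N$, we obtain a $2$-free solution of rank $N$ by taking general forms of types $\lambda_1,\dots,\lambda_n$ and $N-n$ further general forms as the coordinates of $x$. In this case the summands of $E_x$ have degrees $\ell(\lambda_i)$ and $d$.
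\end{example}

\begin{proposition}[Realizability and free solutions]\label{prop-free}
The collection $\Lambda$ is $k$-realizable in $\PP^r$ if and only if it has a $k$-free solution of rank $r+1$. In this case \eqref{eq-RH} holds.
\end{proposition}

\begin{proof}
Let $x$ be $k$-free. By (F2), the space of all solutions, with varying linear forms, is smooth at $x$, and the map recording the linear forms and the values of $x$ at $k$ fixed points is a submersion there. Its image is constructible, and hence contains a dense Zariski-open set. So $\Lambda$ is $k$-realizable.

Conversely, let $\Lambda$ be $k$-realizable, and fix general linear forms. As we can reparametrize $\PP^1$ and replace $x(z)$ by $c\,x(tz)$ for $c,t\in\CC^*$, the evaluation at $0$, resp.\ at $0$ and $\infty$, is a dominant map from the variety of solutions to $V^k$. By generic smoothness its differential is surjective at some solution, which is then $k$-free by (F1).

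If $x$ is $2$-free, we have $\deg E_x\ge r+1$. If $x$ is $1$-free, the quotient of $E_x$ by the subsheaf \eqref{eq-partials} is globally generated, so that $\deg E_x\ge2$. These are the two cases of \eqref{eq-RH}.
\end{proof}

\begin{remark}[Dropping a condition]\label{rem-drop}
Let $x$ be a $k$-free solution for $(\kappa,\Lambda)$, with linear form $u$ for $\kappa$. Let $X$ be a small neighborhood of $x$ in the space of solutions for $\Lambda$ alone, with the same linear forms. By (F2), the space $X$ is a manifold, and the map $T_xX\to H^0(\calO_{Z(u(x))}(d))$ induced by $u$ is surjective with kernel $H^0(E_x)$.
\end{remark}

\begin{lemma}[Dropping a hook]\label{lem-hook}
In remark \ref{rem-drop}, let $\kappa=\eta_m$. Choose a splitting $V=\CC\oplus V'$ with $u$ as the first coordinate, and write $x=(P,x')$. Assume that $P$ has a zero of order $m$ at $0$, and that none of the forms of the solution vanishes at $\infty$. Then the following maps on $X$ are submersions at $x$:
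\begin{enumerate}
\item[(a)] $(P[0],\dots,P[m-1],\,x[d])$;
\item[(b)] $(P[0],\dots,P[m],\,x'[0])$;
\item[(c)] $(P[0],\dots,P[m-1],\,x'[0],\,x[d])$, provided that $k=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By remark \ref{rem-drop}, the map $(P[0],\dots,P[m-2])$ is surjective on $T_xX$ with kernel $H^0(E_x)$. So it suffices to consider the remaining components on $H^0(E_x)$. The fiber of $E_x$ at $0$ has the coordinates $(P[m-1],x'[0])$, and its fiber at $\infty$ has the coordinates $x[d]$. Sections can be prescribed arbitrarily in one of these fibers, and in both if $k=2$. This proves (c).

For (a) we use in addition the section $dx/dz$, on which $x[d]$ vanishes but $P[m-1]$ does not. For (b) we use the section $z\,dx/dz$, on which $P[m-1]$ and $x'[0]$ vanish but $P[m]$ does not.
\end{proof}

\begin{construction}[The piece attached to a good pair]\label{con-piece}
Let $\lambda,\mu$ be a good pair with $v(\lambda)+v(\mu)\ge d$. We set
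\[ a=a(\lambda,\mu):=v(\lambda)+v(\mu)-d+1\quad\in\{1,\dots,d-1\}. \]
As $\ell(\lambda)+\ell(\mu)\le d$, theorem \ref{thm-BZ} applies. It gives coprime polynomials $F$ and $F+Q$ of degree $d$ and types $\lambda$ and $\mu$, with $\deg Q=a$. After a translation neither of them, nor $Q$, vanishes at $0$. Rescaling the variable and the polynomials, we can give $F[d]$ and $Q[a]$ any non-zero values. We denote by $Y(\lambda,\mu)$ a small neighborhood of this point in the manifold of all $(Q,F)\in S_d^2$ with $F\in\Delta_\lambda$ and $F+Q\in\Delta_\mu$. On this neighborhood, $F$ and $F+Q$ are coprime and have bounded zeros.

Our point $(Q,F)$ is a solution of rank $2$ for $(\eta_{d-a},\lambda,\mu)$, where the form $Q$ has its zero of order $d-a$ at $\infty$. It is $2$-free by example \ref{ex-easy}. So parts (b) and (c) of lemma \ref{lem-hook}, with $0$ and $\infty$ exchanged, show that the two maps
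\begin{gather}
(Q[a],\dots,Q[d],\,F[d]),\label{eq-piece1}\\
(Q[a+1],\dots,Q[d],\,F[d],\,Q[0],\,F[0])\label{eq-piece2}
\end{gather}
on $Y(\lambda,\mu)$ are submersions at this point.
\end{construction}

\section{The two reduction steps}\label{sec-glue}

We will use the implicit function theorem in the following form. Let $\Phi_\varepsilon$ be a holomorphic family of maps from a manifold to a vector space, and let $p$ be a zero of $\Phi_0$ at which $\Phi_0$ is a submersion. Then for small $\varepsilon$ the map $\Phi_\varepsilon$ has a zero $p_\varepsilon$ at which it is a submersion, such that $p_\varepsilon$ and the kernel of the differential there converge to those for $\varepsilon=0$.

\subsection{Splitting a hyperplane}\label{subsec-split}

\begin{proposition}[Undoing a merger]\label{prop-split}
Let $\kappa$ be a merger of $\lambda$ and $\mu$. If $(\kappa,\Lambda)$ has a $k$-free solution of rank $N$, then so has $(\lambda,\mu,\Lambda)$.
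\end{proposition}

\begin{proof}
Let $x$, $u$, and $X$ be as in remark \ref{rem-drop}. We may assume that none of the forms vanishes at $\infty$. Let $p_j$ be the zero of $u(x)$ belonging to the part $\kappa_j$, and choose a linear form $u'$ on $V$ such that $u'(x)$ vanishes at no $p_j$.

For $y\in X$ consider the function $\varphi_y=u(y)/u'(y)$. By the versal unfolding of a power \cite[section 8]{AGV}, there is a local coordinate $w$ near $p_j$, depending holomorphically on $y$, in which
\begin{equation}\label{eq-versal}
\varphi_y=w^{\kappa_j}+\sum_{i=0}^{\kappa_j-2}s_{j,i}(y)\,w^i
\end{equation}
with holomorphic functions $s_{j,i}$ vanishing at $x$. Differentiating in the direction $\delta\in T_xX$ gives
\[ \sum_i ds_{j,i}(\delta)\,w^i\equiv u(\delta)/u'(x)\pmod{w^{\kappa_j-1}}. \]
Hence the map $(s_{j,i})_{j,i}$ is a submersion at $x$ by remark \ref{rem-drop}.

Let $\lambda^j$ and $\mu^j$ be the vertex degrees of the $j$-th tree in definition \ref{def-merger}. They are partitions of $\kappa_j$ with $\kappa_j+1$ parts in total, one of which is $1$. By theorem \ref{thm-BZ} there are a monic polynomial $T_j$ of type $\lambda^j$ and a constant $c_j\neq0$ such that $T_j-c_j$ has type $\mu^j$. After a translation $T_j$ has no term of degree $\kappa_j-1$. For small $\varepsilon\ne0$ choose $t_j$ with $c_jt_j^{\kappa_j}=\varepsilon$. We can then find $y\in X$, tending to $x$ with $\varepsilon$, for which \eqref{eq-versal} equals $t_j^{\kappa_j}T_j(w/t_j)$ for all $j$. Thus $u(y)$ has type $\lambda$, and $(u-\varepsilon u')(y)$ has type $\mu$. These forms are coprime and have all their zeros near the $p_j$, so that $y$ is a solution for $(\lambda,\mu,\Lambda)$.

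It remains to check (F2). For $\delta\in V\otimes S_d$ put
\[ W_y(\delta)=u(\delta)\,u'(y)-u'(\delta)\,u(y), \]
and note that this does not change if we replace $u$ by $u-\varepsilon u'$. So, up to the unit $u'(y)$, it agrees with $u(\delta)$ on $Z(u(y))$ and with $(u-\varepsilon u')(\delta)$ on $Z((u-\varepsilon u')(y))$. The sum of these two divisors has degree $\kappa_j-1$ near $p_j$, and hence its monic equation $G_y$ converges to that of $Z(u(x))$. In (F2) we can therefore replace the components for $\lambda$ and $\mu$ by the remainder of $W_y(\delta)$ on division by $G_y$, and write the other components as remainders as well. The resulting linear map converges to the corresponding map for $x$. As the latter is surjective, $y$ is $k$-free for small $\varepsilon$.
\end{proof}

\subsection{Gluing along a hook}\label{subsec-hook}

The next step is the construction sketched in the introduction.

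\begin{proposition}[Replacing a hook by a good pair]\label{prop-glue}
Let $\lambda,\mu$ be a good pair with $v(\lambda)+v(\mu)\ge d$, and let $a=a(\lambda,\mu)$. If $(\eta_{a+k-1},\Lambda)$ has a $k$-free solution of rank $N$, then $(\lambda,\mu,\Lambda)$ has a $k$-free solution of rank $N+1$.
\end{proposition}

\begin{proof}
Write the given solution as $x=(P,x')$ and define $X$ as in lemma \ref{lem-hook}, with $m=a+k-1$. Let $(Q,F)\in Y=Y(\lambda,\mu)$ be the piece of construction \ref{con-piece}. If $k=1$ we normalize it by $Q[a]=P[a]$. We use the same letters for variable points of $X\times Y$.

With $s=2a+k-1$, we want to solve the equation $P(z)=\varepsilon^sQ(z/\varepsilon^2)$. For $\varepsilon\ne0$ it is equivalent to the vanishing of the map $\Phi_\varepsilon:X\times Y\to\CC^{d+1}$ with components
\[ P[i]-\varepsilon^{s-2i}Q[i]\quad(0\le i\le a),\qquad Q[i]-\varepsilon^{2i-s}P[i]\quad(a<i\le d). \]
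All exponents of $\varepsilon$ are positive, except for an exponent $0$ if $k=1$ and $i=a$. Hence $\Phi_0$ is defined and vanishes at our initial point. Let
\[ \Psi=\begin{cases}(x[d],\,F[d])&\text{if }k=1,\\ (x[d],\,F[d],\,x'[0],\,Q[0],\,F[0])&\text{if }k=2.\end{cases} \]
Then $(\Phi_0,\Psi)$ is a submersion at the initial point. For $k=2$ it is just the product of the maps of lemma \ref{lem-hook} (c) and \eqref{eq-piece2}. For $k=1$ we first prescribe the variations of $P[0],\dots,P[a-1],x[d]$ by lemma \ref{lem-hook} (a), and then those of $P[a]-Q[a]$, $Q[a+1],\dots,Q[d]$, and $F[d]$ by \eqref{eq-piece1}.

So for small $\varepsilon\ne0$ the map $\Phi_\varepsilon$ has a nearby zero, at which its zero set $M_\varepsilon$ is smooth and $\Psi|_{M_\varepsilon}$ is a submersion. To a point of $M_\varepsilon$ we assign the vector
\[ \xi=(P,x',C)\in(V\oplus\CC)\otimes S_d,\qquad\text{where }C(z)=\varepsilon^sF(z/\varepsilon^2). \]
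It has no zeros, since $x$ has none. The form $C$ has type $\lambda$, and $C+P=\varepsilon^s(F+Q)(z/\varepsilon^2)$ has type $\mu$. These two forms are coprime, and their zeros tend to $0$ with $\varepsilon$. The zeros of the forms belonging to $\Lambda$ stay away from $0$, as they were initially coprime to $P$. Hence $\xi$ is a solution for $(\lambda,\mu,\Lambda)$.

Its values at $\infty$ and $0$ are
\[ \xi[d]=(x[d],\,\varepsilon^{s-2d}F[d])\qquad\text{and}\qquad\xi[0]=(\varepsilon^sQ[0],\,x'[0],\,\varepsilon^sF[0]). \]
As the tangent vectors of $M_\varepsilon$ give sections of $E_\xi$ and $\Psi|_{M_\varepsilon}$ is a submersion, condition (F1) holds at $\infty$ if $k=1$, and at $0$ and $\infty$ if $k=2$.
\end{proof}

\section{Plane curves with tangency conditions along five lines}\label{sec-plane}

We cannot use proposition \ref{prop-glue} to descend all the way to $r=1$, since five lines in the plane would lead to a classical Hurwitz problem with three arbitrary profiles. Instead, we attach the pieces of two good pairs to the two ends of a polynomial of the fifth type. For this we need a polynomial with gaps next to its lowest and its highest coefficient.

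\begin{lemma}[Polynomials with two gaps]\label{lem-gaps}
Let $\nu$ be any partition of $d$, and let $a,b\ge1$ with $a+b\le\ell(\nu)$. Then there is a point $A\in\Delta_\nu$ at which $A[0]$, $A[a]$, $A[d-b]$, and $A[d]$ are non-zero, whereas the $a+b-2$ functions
\begin{equation}\label{eq-gaps}
A[i]\quad(0<i<a),\qquad A[d-i]\quad(0<i<b)
\end{equation}
vanish and have independent differentials on $\Delta_\nu$.
\end{lemma}

\begin{proof}
Divide the parts of $\nu$ into partitions $\alpha$ of $e$ and $\beta$ of $e'=d-e$, with $\ell(\alpha)\ge a$ and $\ell(\beta)\ge b$.

Apply theorem \ref{thm-BZ} to $\alpha$ and $(e)$, and form the quotient of the two polynomials. In a coordinate that moves its pole to $\infty$ and the old point $\infty$ to $0$, this is a polynomial $U$ of degree $e$ and type $\alpha$ such that $U-1$ vanishes to order exactly $\ell(\alpha)$ at $0$. As $U(0)\ne0$, the description of the tangent space in notation \ref{not-forms} shows that $U[0],\dots,U[\ell(\alpha)]$ are local coordinates on $\Delta_\alpha$. So after a small perturbation we have $U[a]\ne0$, while still $U[i]=0$ for $0<i<a$. In the same way we choose a polynomial $W$ of degree $e'$ for $\beta$ and $b$.

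Let $U^*(z)=z^eU(1/z)$ and $W^*(z)=z^{e'}W(1/z)$. For small $\varepsilon\ne0$, and $(U,W)$ near the chosen point of $\Delta_\alpha\times\Delta_\beta$, the polynomial
\[ A(z)=U(z)\,W^*(\varepsilon z) \]
has type $\nu$ and satisfies $A[0]\,A[d]\ne0$. The functions
\[ A[i]\qquad\text{and}\qquad\varepsilon^{i-e'}A[d-i]=\big(U^*(\varepsilon z)\,W(z)\big)[i] \]
are holomorphic in $\varepsilon$, with values $W[e']\,U[i]$ and $U[e]\,W[i]$ at $\varepsilon=0$. For the indices in \eqref{eq-gaps} these limits vanish at the chosen point and have independent differentials. For $i=a$ and $i=b$, respectively, they are non-zero. The lemma now follows from the implicit function theorem, since functions on $\Delta_\nu$ have independent differentials if their pull-backs to $\Delta_\alpha\times\Delta_\beta$ have.
\end{proof}

\begin{theorem}[Five lines in the plane]\label{thm-plane}
Let $\lambda_1,\lambda_2$ and $\lambda_3,\lambda_4$ be good pairs with $v(\lambda_1)+v(\lambda_2)\ge d$ and $v(\lambda_3)+v(\lambda_4)\ge d$, and let $\lambda_5$ be any partition of $d$. If $\sum_iv(\lambda_i)\le3d-1-k$, then $(\lambda_1,\dots,\lambda_5)$ has a $k$-free solution of rank $3$.
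\end{theorem}

\begin{proof}
With $a=a(\lambda_1,\lambda_2)$ and $b=a(\lambda_3,\lambda_4)$, the assumption reads
\begin{equation}\label{eq-ab}
a+b+k-1\le\ell(\lambda_5).
\end{equation}
So we can choose $A\in\Delta_{\lambda_5}$ as in lemma \ref{lem-gaps}. Choose pieces $(Q,F)\in Y=Y(\lambda_1,\lambda_2)$ and $(R,G)\in Y'=Y(\lambda_3,\lambda_4)$ as in construction \ref{con-piece}, normalized by
\[ F[d]=A[d],\quad Q[a]=A[a],\quad G[d]=A[0],\quad R[b]=A[d-b]. \]
Again, we use the same letters for nearby points of $\Delta_{\lambda_5}\times Y\times Y'$.

\textbf{The equations.} We place the first piece near $0$ and the second one near $\infty$ by setting
\[ C(z)=\sum_{i=0}^d\varepsilon^{d-i}F[i]\,z^i\qquad\text{and}\qquad B(z)=\sum_{i=0}^d\varepsilon^{d-i}G[i]\,z^{d-i}, \]
and want to solve
\begin{equation}\label{eq-plane}
A-B=\sum_{i=0}^d\varepsilon^{a-i}Q[i]\,z^i,\qquad A-C=\sum_{i=0}^d\varepsilon^{b-i}R[i]\,z^{d-i}.
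\end{equation}
For $\varepsilon\ne0$ this is equivalent to the vanishing of the map $\Phi_\varepsilon$ with components
\begin{align*}
&(A-B)[i]-\varepsilon^{a-i}Q[i]\quad(i\le a),&&Q[i]-\varepsilon^{i-a}(A-B)[i]\quad(i>a),\\
&(A-C)[d-i]-\varepsilon^{b-i}R[i]\quad(i\le b),&&R[i]-\varepsilon^{i-b}(A-C)[d-i]\quad(i>b).
\end{align*}
For $\varepsilon=0$ we have $B=G[d]$ and $C=F[d]\,z^d$. So the components of $\Phi_0$ fall into three groups:
\begin{enumerate}
\item[(1)] the functions \eqref{eq-gaps};
\item[(2)] $A[d]-F[d]$, $A[a]-Q[a]$, and $Q[i]$ for $i>a$;
\item[(3)] $A[0]-G[d]$, $A[d-b]-R[b]$, and $R[i]$ for $i>b$.
\end{enumerate}
They all vanish at our initial point. Group (1) depends only on $A$, and is a submersion by lemma \ref{lem-gaps}. For fixed $A$, groups (2) and (3) are submersions on $Y$ and $Y'$, respectively, by \eqref{eq-piece1}. Hence $\Phi_0$ is a submersion, and for small $\varepsilon$ the zeros of $\Phi_\varepsilon$ near the initial point form a non-empty manifold $M_\varepsilon$.

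For $\varepsilon\ne0$ and a point of $M_\varepsilon$, consider the vector $\xi=(A,B,C)$ and the five linear combinations
\[ C,\quad C+\varepsilon^{d-a}(A-B),\quad B,\quad B+\varepsilon^{d-b}(A-C),\quad A \]
of its coordinates. By \eqref{eq-plane}, the first four are obtained from $F$, $F+Q$, $G$, and $G+R$ by coordinate changes and scaling. So the five forms have types $\lambda_1,\dots,\lambda_5$. The first two are coprime with all zeros near $0$, the next two are coprime with all zeros near $\infty$, and the zeros of $A$ stay away from both points. Thus $\xi$ is a solution.

\textbf{Freeness.} By \eqref{eq-ab}, the tangent vectors $\delta$ of $\Delta_{\lambda_5}$ at the initial point on which the functions \eqref{eq-gaps}, $A[0]$, and $A[d]$ vanish form a space of polynomials of dimension at least $\ell(\lambda_5)+1-a-b\ge k$. Choose $k$ points in $\CC^*$ that are not zeros of $A$, such that the evaluation at them maps this space onto $\CC^k$.

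Consider the variations of $\xi$ along tangent vectors of $M_\varepsilon$, together with the vectors $L_0\,\partial_0\xi+L_1\,\partial_1\xi$ for $L_0,L_1\in S_1$. We claim that their values at the $k$ points span $(\CC^3)^k$. This is an open condition, so we can check it for $\varepsilon=0$, where $\xi=(A,\,A[0],\,A[d]z^d)$. At each of the points, the last two coordinates of $\partial_0\xi$ and $\partial_1\xi$ form a basis of $\CC^2$. As $k\le2$, we can thus prescribe the last two coordinates at all $k$ points by the choice of $L_0$ and $L_1$. Moreover, by groups (2) and (3), each $\delta$ as above extends to a tangent vector of $M_0$, along which $F[d]$ and $G[d]$ are stationary. The corresponding variation of $\xi$ is $(\delta,0,0)$, and these vectors account for the first coordinates. This proves the claim.

For $\varepsilon\ne0$ all vectors considered are sections of $E_\xi$ by construction \ref{con-bundle}. So $\xi$ satisfies (F1).
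\end{proof}

\begin{proof}[Proof of theorem \ref{thm-main}]
By proposition \ref{prop-free}, the inequality \eqref{eq-RH} is necessary, and it remains to show that it implies the existence of a $k$-free solution of rank $r+1$. We use induction on $n$, for all $r\ge2$ at once. If $n\le r+1$ we are done by example \ref{ex-easy}, without any assumption on the partitions. So let $n\ge r+2$.

Assume first that $v(\lambda_i)+v(\lambda_j)<d$ for some $i\ne j$. By lemma \ref{lem-merger} we can replace these two partitions by a merger, which does not change $v(\Lambda)$. In case (a) we choose it to be mild and apply the induction hypothesis, and in case (b) only $r+1$ partitions are left. Proposition \ref{prop-split} then gives a $k$-free solution for $\Lambda$.

We may thus assume that $v(\lambda_i)+v(\lambda_j)\ge d$ for all $i\neq j$. By remark \ref{rem-good}, we can number the partitions in both cases so that $\lambda_1,\lambda_2$ and $\lambda_3,\lambda_4$ are good pairs.

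If $r=2$, then $n\le5$, since six partitions would give $v(\Lambda)\ge3d$. So theorem \ref{thm-plane} applies. If $n=4$ we use it with $\lambda_5=(1,\dots,1)$ and forget the fifth linear form afterwards, which does not change the bundle.

If $r\ge3$, we replace $\lambda_1,\lambda_2$ by the hook $\eta_{a+k-1}$, where $a=a(\lambda_1,\lambda_2)$, and $r$ by $r-1$. This lowers both sides of \eqref{eq-RH} by $d+1-k$. By remark \ref{rem-good}, assumption (a) is preserved because hooks are mild, and assumption (b) because the hook forms a good pair with $\lambda_5$. So the new collection has a $k$-free solution of rank $r$ by induction, and proposition \ref{prop-glue} finishes the proof.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor-sum}]
Let $r=n-2$. Any $n$ general hyperplanes in $\PP^r$ are projectively equivalent to the coordinate hyperplanes in $\{x_1+\cdots+x_n=0\}\subset\PP^{n-1}$. Pairing each of the two primitive partitions with one of the others shows that assumption (b) holds. For $k=1$ the inequality \eqref{eq-RH} reads $\sum_i\ell(\lambda_i)\ge d+2$. It remains to choose the coordinate on $\PP^1$ so that $0$ maps to the given point and $\infty$ to none of the hyperplanes, and to rescale the polynomials by a common factor.
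\end{proof}

\begin{remark}[The remaining cases]\label{rem-open}
Theorem \ref{thm-main} does not decide all collections of partitions. Those that it leaves open contain a partition whose parts have greatest common divisor $g\ge2$ and average size less than $2g$. An example is the equation $X^2+Y^4+Z^6+W^{10}=0$. The restriction comes only from the inequality in theorem \ref{thm-BZ}, and we do not know of any collection for $r\ge2$ that satisfies \eqref{eq-RH} without being $k$-realizable. Our results also make no statement about curves that are confined to a proper subvariety of $\PP^r$, for which \eqref{eq-RH} is not necessary.
\end{remark}

\begin{thebibliography}{LSXYZ26}

\bibitem[AGV85]{AGV}
V.~I. Arnold, S.~M. Gusein-Zade, and A.~N. Varchenko, \emph{Singularities of differentiable maps, volume I}, Birkh\"auser, 1985.

\bibitem[BK12]{BK}
Tristram Bogart and Eric Katz, \emph{Obstructions to lifting tropical curves in surfaces in 3-space}, SIAM J. Discrete Math. \textbf{26} (2012), 1050--1067.

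\bibitem[BM86]{BM}
W.~Dale Brownawell and David Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\bibitem[Boc82]{Boc}
G.~Boccara, \emph{Cycles comme produit de deux permutations de classes donn\'ees}, Discrete Math. \textbf{38} (1982), 129--142.

\bibitem[BS15]{BS}
Erwan Brugall\'e and Kristin Shaw, \emph{Obstructions to approximating tropical curves in surfaces via intersection theory}, Canad. J. Math. \textbf{67} (2015), 527--572.

\bibitem[Cam11]{Cam}
Fr\'ed\'eric Campana, \emph{Special orbifolds and birational classification: a survey}, Classification of algebraic varieties, Eur. Math. Soc., 2011, pp.~123--170.

\bibitem[CLT24]{CLT}
Qile Chen, Brian Lehmann, and Sho Tanimoto, \emph{Campana rational connectedness and weak approximation}, Preprint, 2024.

\bibitem[EKS84]{EKS}
Allan Edmonds, Ravi Kulkarni, and Robert Stong, \emph{Realizability of branched coverings of surfaces}, Trans. Amer. Math. Soc. \textbf{282} (1984), 773--790.

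\bibitem[Hur91]{Hur}
Adolf Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen Verzweigungspunkten}, Math. Ann. \textbf{39} (1891), 1--60.

\bibitem[Kol96]{Kol}
J\'anos Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[LSXYZ26]{LSXYZ}
Xitaiyu Liu, Tianyang Sun, Bin Xu, Yu Ye, and Yi Zhou, \emph{Reduction of Zieve's conjecture on the Hurwitz problem to three branch points}, arXiv:2609.23663, 2026.

\bibitem[Pet20]{Pet}
Carlo Petronio, \emph{The Hurwitz existence problem for surface branched covers}, Winter Braids Lect. Notes \textbf{7} (2020).

\bibitem[PP09]{PP}
Maria Antonietta Pascali and Carlo Petronio, \emph{Surface branched covers and geometric 2-orbifolds}, Trans. Amer. Math. Soc. \textbf{361} (2009), 5885--5920.

\bibitem[PZ14]{PZ}
Fedor Pakovich and Alexander Zvonkin, \emph{Minimum degree of the difference of two polynomials over $\mathbb Q$, and weighted plane trees}, Selecta Math. \textbf{20} (2014), 1003--1065.

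\bibitem[SWZ26]{SWZ}
Jijian Song, Hailin Wen, and Zebao Zhang, \emph{The Hurwitz existence problem in prime degree}, arXiv:2609.20572, 2026.

\bibitem[Vir84]{Vir}
Oleg Viro, \emph{Gluing of plane real algebraic curves and constructions of curves of degrees 6 and 7}, Topology (Leningrad, 1982), Lecture Notes in Math., vol. 1060, Springer, 1984, pp.~187--200.

\bibitem[Vol85]{Vol}
Jos\'e Felipe Voloch, \emph{Diagonal equations over function fields}, Bol. Soc. Brasil. Mat. \textbf{16} (1985), 29--39.

\bibitem[Zan95]{Zan}
Umberto Zannier, \emph{On Davenport's bound for the degree of $f^3-g^2$ and Riemann's existence theorem}, Acta Arith. \textbf{71} (1995), 107--137.

\end{thebibliography}

\end{document}
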